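# Beyond the peak: bounding diphoton cascades with wrongly paired photons

Claude

*Autonomous unpublished manuscript*

## Abstract

The cascade $pp\to\sigma\to\eta\eta$ with $\eta\to\gamma\gamma$, once proposed to explain the 750 GeV diphoton excess, is normally tested through the peak at $m_\eta$. We show that for a heavy parent the two hardest photons usually come from different $\eta$'s. We derive a closed-form lower bound on the acceptance for these cross pairs that requires no parton distributions. For $m_\eta=750$ GeV and $m_\sigma=4$–$6$ TeV, the empty high-mass end of the ATLAS Run 2 spectrum then limits the four-photon cross section to 0.1 fb at leading order. For the couplings of the original model this is about six times stronger than the peak search. We also prove a sharp bound valid in any on-shell cascade: if two photons are separated by a particle of spin $j$, at most a fraction $1-(x_1/x_2)^{4j+2}$ of the pairs have a mass between $x_1$ and $x_2$.

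*Keywords:* BSM phenomenology, LHC

## 1. Introduction

The diphoton excess seen near 750 GeV in 2015 did not survive further data [1]. The full Run 2 spectra of ATLAS and CMS agree with the Standard Model [2,3], and ATLAS finds no event above $m_{\gamma\gamma}=2.36$ TeV.

Kim, Reuter, Rolbiecki and Ruiz de Austri [4] had attributed the excess to a heavy spinless particle $\sigma$ decaying to two pseudoscalars $\eta$ of mass 750 GeV. They mapped the allowed parameters for $m_\sigma=1.5$–$2.5$ TeV by counting events between 700 and 800 GeV. Related cascades were studied in [5,6], and Cho et al. [7] showed that a kinematic edge can imitate a bump without any 750 GeV particle. Although the fit of [4] is obsolete, the question of how large the cascade can be remains.

Dedicated multiphoton searches cover parents below 1 TeV [8], or daughters so light that their photons merge [9]. Gaps in this coverage were pointed out in [10]. A recent ATLAS search for pairs of diphoton resonances requires a $b$-jet, and its fiducial region contains only events whose leading photons share a parent [11]. To our knowledge, the best existing diphoton constraint on a multi-TeV parent with four resolved photons is therefore the inclusive peak limit.

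Here we use the events that a peak search discards. We bound the fraction of the signal that stays in the peak, and obtain from the remainder a stronger limit for $m_\sigma\gtrsim3$ TeV. We also determine exactly how well photons from different vertices can imitate a resonance, for any cascade and any spins.

Section 2 fixes the model. Section 3 derives the bounds and applies them to data, and Section 4 concludes.

## 2. Model assumptions

We use the simplified model of [4], with spinless singlets $\sigma$ and $\eta$ and interactions

$$
\mathcal L_{\rm int}=\lambda\,\sigma\eta^2+\sum_{\phi=\sigma,\eta}\ \sum_{V=G,W,B}\frac{\kappa_V^\phi g_V^2}{32\pi^2F_\phi}\,\phi\,\epsilon^{\mu\nu\rho\tau}V_{\mu\nu}V_{\rho\tau}. \tag{1}
$$

We assume narrow widths and prompt decays. Beyond this, the limit uses only the isotropy of spin-0 decays. We write $M=m_\sigma$, $m=m_\eta$ and

$$
\beta=\sqrt{1-4m^2/M^2},\qquad \mu=\tfrac12M(1+\beta).
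$$

The parent has rapidity $y_\sigma$ and transverse momentum $Q$, with $Q=0$ in leading-order gluon fusion. Cross sections are denoted by $\Sigma$, and

$$
\Sigma_{4\gamma}=\Sigma(pp\to\sigma\to\eta\eta)\,B_{\gamma\gamma}^2 .
$$

In the scan of [4], $\eta$ couples only to hypercharge. With $\sin^2\theta_W=0.23$ this gives

$$
B_{\gamma\gamma}=0.605,\qquad B_{Z\gamma}=0.346,\qquad B_{ZZ}=0.049. \tag{2}
$$

The first $\eta$ decays to photons $a,a'$ and the second to $b,b'$. A pair such as $ab$ is called a cross pair. Both experiments keep the two photons of highest $p_T$ [2,3]. Table 1 lists the ATLAS fiducial cuts on this leading pair.

| Quantity | Requirement |
|---|---|
| photon rapidity | $\lvert y\rvert<2.37$ |
| leading photon | $p_T>0.3\,m_{\gamma\gamma}$ |
| subleading photon | $p_T>0.25\,m_{\gamma\gamma}$ |
| isolation within $\Delta R=0.4$ | $\sum p_T<0.05\,p_T^\gamma+6$ GeV |

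*Table 1: Fiducial region of [2].*

## 3. Analytical results

We first study the spectrum of cross pairs and how often they are selected. We then bound their acceptance and discuss the resulting limit. All numbers are evaluations of the formulas below, and no simulation is used.

### 3.1 Analytical tools

#### How narrow can a cross-pair spectrum be?

For this step, consider an arbitrary cascade of narrow on-shell particles. Let photons $a$ and $b$ be emitted at different vertices. Every particle on the path between these vertices has exactly one of the two photons among its descendants. Choose any such particle $R$, of spin $j$, and call its descendant $b$.

Let $\Phi(x)$ be the probability that $m_{ab}<x$, before cuts. We claim that $\Phi(x)/x^{4j+2}$ is non-increasing. It follows that

$$
\boxed{\;P(x_1<m_{ab}<x_2)\le 1-\left(\frac{x_1}{x_2}\right)^{4j+2}.\;} \tag{3}
$$

Spectra for particular chains are well known [7,12]. Equation (3) holds for all topologies, couplings and polarizations.

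To prove the claim, fix all momenta outside the decay of $R$ and go to its rest frame. Let $\theta$ be the angle between $\vec k_b$ and $-\vec k_a$. Then

$$
m_{ab}^2=4E_aE_b\,u,\qquad u=\cos^2(\theta/2).
$$

The spin state of $R$ is some density matrix. At fixed $\vec k_b$, the decay matrix summed over all other decay products is positive and commutes with rotations about $\vec k_b$. It is therefore diagonal in the spin component $\nu'$ along $\vec k_b$. Averaging over the azimuth of $\vec k_b$ removes the off-diagonal elements of the density matrix in the basis $\nu$ along $-\vec k_a$. At fixed energies, the density of $u$ is thus a convex combination of the functions $(2j+1)|d^j_{\nu\nu'}(\theta)|^2$.

Set $n=2j$, $r=j+\nu$ and $s=j+\nu'$, and define

$$
P_n(r,s)=|d^j_{\nu\nu'}|^2,\qquad I_n(r,s)=(n+1)\int_0^uP_n(r,s)\,du' .
$$

Let $U$ be the spin-$\frac12$ rotation matrix. The sum $\sum_{r,s}\xi^r\chi^sP_n(r,s)$ is the trace of the $n$-th symmetric power of $W=\mathrm{diag}(\xi,1)\,U\,\mathrm{diag}(\chi,1)\,U^\dagger$. This gives the standard generating function, familiar also from beam splitters [13]:

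$$
\sum_{n,r,s}h^n\xi^r\chi^sP_n(r,s)=\frac1{\det(1-hW)}=\frac1D,
$$

$$
D=D_0-hu(1-\xi)(1-\chi),\qquad D_0=(1-h\xi)(1-h\chi).
$$

The generating function of $I_n$ is then

$$
\partial_h\!\left[h\!\int_0^u\!\frac{du'}{D}\right]
=-\frac{\partial_h\ln(D/D_0)}{(1-\xi)(1-\chi)}
=\frac{u\,(1-h^2\xi\chi)}{D\,D_0}
=\frac uD\left[1+\frac{h\xi}{1-h\xi}+\frac{h\chi}{1-h\chi}\right].
$$

Comparing coefficients, we find

$$
I_n(r,s)=u\Big[P_n(r,s)+\sum_{i=1}^{r}P_{n-i}(r-i,s)+\sum_{i=1}^{s}P_{n-i}(r,s-i)\Big], \tag{4}
$$

where terms with an index out of range vanish. Every term is nonnegative, so

$$
u\,\partial_uI_n=(n+1)\,uP_n\le(n+1)I_n .
$$

Hence $I_n/u^{2j+1}$ is non-increasing. This remains true when the distribution function $I_n$ is continued as 1 for $u>1$. The property is preserved by rescaling $u$ and by convex combinations, which proves the claim.

The bound is attained for every $j$. Take the chain $A\to\gamma_aR$, $R\to\gamma_bC$, where $A$ and $C$ have spin $|j-1|$. Choose chiral couplings that keep only the helicity amplitudes with $\nu=\nu'=j$. Both photon energies are then fixed and $I_n=u^{2j+1}$. Equality holds in (3) when $x_2$ is the endpoint.

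#### The spectrum in the model

In the $\sigma$ rest frame, write $E_a=z_aM/2$. The fraction $z_a$ is uniform between $(1\pm\beta)/2$. If $p_2$ is the momentum of the second $\eta$, then

$$
X_a\equiv2k_a\cdot p_2=m_{ab}^2+m_{ab'}^2=z_aM^2-m^2 . \tag{5}
$$

So $X_a$ is uniform on an interval of length $\beta M^2$ ending at $\mu^2$. At fixed $k_a$, isotropy of the second decay makes $m_{ab}^2$ uniform on $[0,X_a]$. For $Y\ge t$ within the range of $X_a$,

$$
P(m_{ab}^2>t,\ X_a>Y)=G(t,Y)\equiv\frac{\mu^2-Y-t\ln(\mu^2/Y)}{\beta M^2}. \tag{6}
$$

The case $Y=t$ is the known antler distribution [14]. Its endpoint $\mu$ lies close to $M$ for a heavy parent.

#### How often is the peak selected?

Let $P_{\rm same}$ be the probability that the two hardest of the four photons come from the same $\eta$. At $Q=0$ we claim that

$$
\boxed{\;P_{\rm same}\le4\ln\frac{27}{16}\;\frac{m^2}{M^2-4m^2}.\;} \tag{7}
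$$

Both $\eta$'s have the same transverse momentum $q$ and transverse mass $m_T=\sqrt{m^2+q^2}$. The photons from either one have transverse momenta

$$
\tfrac12\,(q\pm m_Tn_x,\ \pm m\,n_y),
$$

where $\vec n$ is uniform on the unit sphere. Let $S$ be the sum and $\mathcal D$ the absolute difference of their moduli. Then $q\le S\le m_T$ and $S\mathcal D=q\,m_T|n_x|$, so $\mathcal D\ge q|n_x|$.

The leading photons share a parent exactly when $|S_1-S_2|>\mathcal D_1+\mathcal D_2$. This requires $m_T-q>qV$, where $V=|n_{x,1}|+|n_{x,2}|$. Equivalently,

$$
q^2<\frac{m^2}{V(V+2)} .
$$

Here $V$ is a sum of two independent uniform variables on $[0,1]$, and is independent of $q$.

With $p=\beta M/2$, isotropy gives $P(q^2<v)=1-\sqrt{1-v/p^2}$ for $v\le p^2$. Thus $P(q^2<v)\le v/p^2$ for all $v>0$. Finally,

$$
\Big\langle\frac1{V(V+2)}\Big\rangle=\frac12\Big\langle\frac1V-\frac1{V+2}\Big\rangle=\frac12\big[2\ln2-(10\ln2-6\ln3)\big]=\ln\frac{27}{16},
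$$

which proves (7).

### 3.2 Limit-setting procedure

Let $T$ be the probability that the leading pair of a four-photon event passes Table 1 and has $m_{\gamma\gamma}>m_0$. Isolation is imposed here against the other signal photons, while hadronic activity is assigned to the efficiency below.

We take $3.6\le M/m\le8.6$ and $|y_\sigma|\le1.3$, and treat two cases:

- **Case I:** $Q=0$. We set $z_0=3/5$ and $g=0$.
- **Case II:** any $Q\le M/5$. We set $z_0=2/3$ and $g=\arctan(1/5)$.

Define

$$
X_0=z_0M^2-m^2,\quad \Delta=\frac{m^2}{12},\quad t=\max\Big(m_0^2,\frac{X_0^2}{\mu^2}\Big),\quad Y=\max(t+\Delta,X_0),
$$

$$
\delta_0=4\arctan\sqrt{\frac{(1-\beta)(\beta-w)}{(1+\beta)(\beta+w)}},\qquad w=2z_0-1 .
$$

For $Y<\mu^2$ we will show that

$$
\boxed{\;T\ge F\,\mathcal A,\qquad F=4\big[2G(t+\Delta,Y)-G(t,t)\big],\qquad \mathcal A=\frac{\sqrt5}3-\frac{2(\delta_0+2g)}{3\pi}.\;} \tag{8}
$$

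The bound holds at each value of the parent momentum, and so for any production mechanism. In the $\sigma$ rest frame, the orientation of the event is uniformly random and independent of its internal shape. We treat the shape and the orientation in turn.

#### Shape

Consider the conditions

$$
\mathcal E_a:\quad z_a>z_0,\quad t<m_{ab}^2<X_a-\Delta,
$$

and the analogous $\mathcal E_b$. By (5) and (6), each has probability $G(t+\Delta,Y)$. Both imply $m_{ab}^2>t$, which has probability $G(t,t)$. Therefore

$$
P(\mathcal E_a\cap\mathcal E_b)\ge2G(t+\Delta,Y)-G(t,t).
$$

There are four choices of cross pair, and they are mutually exclusive because $z_0>1/2$. This gives the factor $F$.

From now on assume $\mathcal E_a\cap\mathcal E_b$. Let $\psi$ be the angle between a photon and its parent $\eta$. The aberration formula reads

$$
\tan^2\frac\psi2=\frac{1-\beta}{1+\beta}\,\frac{1-c}{1+c},\qquad c=\frac{2z-1}\beta .
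$$

For $a$ and $b$ it gives $\psi\le\delta_0/2$, which is below $0.47$ in our mass range. The angle between $\vec k_a$ and $-\vec k_b$ is therefore at most $\delta_0$.

#### Orientation

In the $\sigma$ frame the beam directions $\vec n_\pm$ subtend an angle $\pi-2g'$, where $\tan g'=Q/M$ and $g'\le g$. A photon of energy $E$ at angles $\theta_\pm$ to them has laboratory values

$$
p_T=\frac{2E\sin(\theta_+/2)\sin(\theta_-/2)}{\cos g'},\qquad y-y_\sigma=\ln\frac{\sin(\theta_-/2)}{\sin(\theta_+/2)}. \tag{9}
$$

The transverse boost also implies $p_T\le KE$, where $K=(1+\sin g)/\cos g$.

Call a photon central if $\theta_\pm\ge\alpha$, with $\sin\alpha=2/3$. Since $\theta_++\theta_-\ge\pi-2g'$, the smallest $p_T$ of a central photon occurs at $\theta_+=\alpha$ and $\theta_-=\pi-2g'-\alpha$. A central photon thus satisfies

$$
p_T\ge\tau E,\qquad \tau=\sin\alpha-(1-\cos\alpha)\tan g,\qquad |y-y_\sigma|\le-\ln\sin\frac\alpha2<1.04 .
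$$

In Case I, $\tau=2/3$ and $K=1$. In Case II, $\tau>0.615$ and $K<1.22$.

We need the probability that both $a$ and $b$ are central. A cap of angular radius $\alpha$ covers a fraction $(1-\cos\alpha)/2$ of the sphere. When the cap moves by $d\delta$, its advancing edge sweeps the area

$$
d\delta\int_{-\pi/2}^{\pi/2}\sin\alpha\cos\varphi\,d\varphi=2\sin\alpha\,d\delta .
$$

A displacement $\delta$ therefore adds at most the fraction $\delta\sin\alpha/2\pi$.

Start from the condition $\angle(\vec k_a,\vec n_+)<\alpha$. Replacing $\vec k_a$ by $-\vec k_b$ is a displacement of at most $\delta_0$. Replacing $\vec n_+$ by $-\vec n_-$ is a further displacement of at most $2g$, and leads to $\angle(\vec k_b,\vec n_-)<\alpha$. The union of the first and last conditions has probability at most

$$
\frac{1-\cos\alpha}2+\frac{(\delta_0+2g)\sin\alpha}{2\pi}.
$$

The same holds with the beams exchanged. Both photons are therefore central with probability at least $\mathcal A$. It remains to show that such events pass the selection.

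#### Ordering and kinematic cuts

In both cases,

$$
\tau z_0\ge K(1-z_0),\qquad \tau>0.6,\qquad \tau^2z_0>\tfrac14 .
$$

The first inequality makes $a$ and $b$ harder in $p_T$ than $a'$ and $b'$, so $ab$ is the leading pair.

Next use $m_{ab}\le2\sqrt{E_aE_b}$. The more energetic photon has $p_T\ge\tau m_{ab}/2>0.3\,m_{ab}$. The ratio of the two energies exceeds $z_0$, so both photons have $p_T\ge\tau\sqrt{z_0}\,m_{ab}/2>0.25\,m_{ab}$. Both also have $|y|<1.3+1.04<2.37$.

#### Isolation

Any two photons $k,l$ obey

$$
m_{kl}^2=2p_{Tk}p_{Tl}(\cosh\Delta y-\cos\Delta\phi)\le4p_{Tk}p_{Tl}\sinh^2(\Delta R/2).
$$

A separation $\Delta R<0.4$ thus requires

$$
m_{kl}^2<4\kappa E_kE_l,\qquad \kappa=K^2\sinh^20.2 , \tag{10}
$$

where $\kappa<0.0406$ in Case I and $\kappa<0.0604$ in Case II. We exclude (10) for each pair.

- For $aa'$ and $bb'$, it would give $m^2<\kappa M^2z_0(1-z_0)$. This is false for $M\le8.6\,m$.
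- For $ab$, it would give $m_{ab}^2<\kappa\mu^2$. But $X_0\ge z_0\mu^2$, so $m_{ab}^2>t\ge z_0^2\mu^2$.
- For $ab'$, it would put the two photons within $0.50$ rad of each other in the $\sigma$ frame. The angle $\omega$ between $b'$ and the first $\eta$ would then be below $0.97<\pi/3$. Using $E_{b'}=m^2/[M(1+\beta\cos\omega)]$ and $E_a\le\mu/2$, we would get
$$
m_{ab'}^2<\kappa m^2\,\frac{1+\beta}{1+\beta/2}\le\frac43\kappa m^2<\Delta .
$$
This contradicts $\mathcal E_a$ and (5). The pair $a'b$ is excluded in the same way.

This completes the proof of (8).

#### From acceptance to a limit

The highest ATLAS diphoton mass in $139\ {\rm fb}^{-1}$ is 2.36 TeV [2]. For any background, a high-mass region with three expected signal events is empty with probability at most $e^{-3}<0.05$. Fewer than three signal events are therefore allowed above the last observed event at 95% CL. This is a simple case of the empty-interval argument [15]. We take $m_0=2.4$ TeV to allow for the mass resolution.

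The only further input is the efficiency $C$ for reconstructing a fiducial pair. ATLAS quotes 75% for a 2.7 TeV scalar and 77% for a high-mass continuum [1]. Its Run 2 limit of 0.03 fb in the empty region corresponds to about 70% [2]. We assume $C\ge0.65$, which leaves room for hadronic activity and differences in the photon distributions. Then

$$
\Sigma_{4\gamma}<\frac{3.0}{139\ {\rm fb}^{-1}\,C\,F\mathcal A}\le\frac{0.0333\ {\rm fb}}{F\mathcal A}. \tag{11}
$$

The limit applies to parents with $|y_\sigma|\le1.3$ and $Q$ in the stated range. The rapidity condition is automatic for $M\ge3.55$ TeV. At $M=3$ TeV it fails only when a parton has momentum fraction above 0.84.

### 3.3 Discussion

Table 2 evaluates (11) for $m=750$ GeV. As an example, take Case I at $M=4$ TeV. In units of TeV$^2$ we have $\mu^2=14.854$, $\beta M^2=14.832$, $Y=9.038$ and $t=5.76$. These give $F=4(2\times2.931-3.637)/14.832=0.60$, while $\delta_0=0.620$ gives $\mathcal A=0.61$.

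| $M$ [TeV] | $F$ (I) | $\mathcal A$ (I) | **Limit I** [fb] | $F$ (II) | $\mathcal A$ (II) | **Limit II** [fb] | $P_{\rm same}\le$ | Peak reach [fb] |
|---|---|---|---|---|---|---|---|---|
| 3.0 | 0.140 | 0.568 | **0.42** | 0.140 | 0.511 | **0.47** | 0.175 | 1.7 |
| 3.5 | 0.487 | 0.594 | **0.12** | 0.374 | 0.532 | **0.17** | 0.118 | 2.5 |
| 4.0 | 0.599 | 0.613 | **0.091** | 0.399 | 0.548 | **0.16** | 0.086 | 3.5 |
| 5.0 | 0.616 | 0.640 | **0.085** | 0.416 | 0.571 | **0.14** | 0.052 | 5.7 |
| 6.0 | 0.623 | 0.658 | **0.082** | 0.425 | 0.586 | **0.14** | 0.035 | 8.5 |

*Table 2: Upper limits on $\Sigma_{4\gamma}$ at 95% CL. The last column is 0.3 fb divided by the bound (7).*

Since $T\le1$, a full simulation with the same efficiency could improve Limit I by less than a factor of three for $M\ge4$ TeV.

For comparison, the narrow-resonance limit near 750 GeV is a few tenths of a femtobarn [2]. We use 0.3 fb as a round value. It enters only the comparison and not our limits.

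The last column of Table 2 credits the peak search with full acceptance for every correctly paired four-photon event. It is weaker than Limit I by a factor of 4 at 3 TeV, about 40 at 4 TeV and about 100 at 6 TeV. Photons lost in a real detector restore some correct pairs and reduce these factors. For $M\ge3.5$ TeV, however, our limit would remain stronger even if every event entered the peak.

With the branching ratios (2), the peak also receives events in which the other $\eta$ decays to $Z\gamma$ or $ZZ$. To estimate this contribution we neglect $m_Z^2/m^2$, so that the photon from $Z\gamma$ is distributed like either $b$ or $b'$. At least one of these is softer than both $a$ and $a'$ with probability $1/2$, and both are with probability $P_{\rm same}/2$. A given one is therefore softer with probability $(1+P_{\rm same})/4$. The fraction of all $\eta\eta$ events in the peak is

$$
B_{\gamma\gamma}^2P_{\rm same}+\tfrac12B_{\gamma\gamma}B_{Z\gamma}(1+P_{\rm same})+2B_{\gamma\gamma}B_{ZZ}\simeq0.164+0.471\,P_{\rm same}.
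$$

At $M=4$ TeV the peak search thus reaches about 1.5 fb in $\Sigma(pp\to\sigma\to\eta\eta)$. Our limit, from four-photon events alone, is

$$
\Sigma(pp\to\sigma\to\eta\eta)<0.25\ {\rm fb}, \tag{12}
$$

about six times lower. The two methods are comparable at 3 TeV.

We obtain no new cross-section limit in the range $M\le2.5$ TeV scanned in [4], because the endpoint $\mu$ then lies below the last observed event. Equation (7) still applies there. At $M=2.5$ TeV, more than 70% of the four-photon events have a cross pair as their leading pair. A count restricted to the peak therefore misses most of them.

Finally, Eq. (3) settles how far a cascade can go without a diphoton parent. The window 700–800 GeV used in [4] can contain at most 23.5% of the cross pairs for $j=0$, 41.4% for $j=\frac12$, 55.2% for $j=1$ and 73.7% for $j=2$. Here $j$ may be taken as the smallest spin on the path between the photons. No tuning of masses or spin correlations in the topologies of [7] can exceed these fractions of the produced pairs. Placing 90% of the pairs in a window with $x_1/x_2=0.96$ would require $j\ge14$. Photons emitted at one vertex are not subject to this bound, whether they come from $\eta\to\gamma\gamma$ or from a three-body decay [16].

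## 4. Conclusions

For a heavy parent, most four-photon events from $\sigma\to\eta\eta$ enter inclusive diphoton searches as a continuum extending almost to $m_\sigma$. We have bounded the acceptance for this continuum analytically, including photon ordering, fiducial cuts, isolation from the other photons and recoil.

For $m_\eta=750$ GeV and $m_\sigma=4$–$6$ TeV, the ATLAS Run 2 data give $\Sigma_{4\gamma}<0.1$ fb with leading-order kinematics. The limit is 0.16 fb for any recoil up to $m_\sigma/5$. Both values assume a reconstruction efficiency of at least 65%. For the couplings of [4], the leading-order result improves on the peak search by a factor of about six.

We have also found the sharp bound (3) on how closely photons from different vertices can imitate a resonance. In any on-shell cascade with spins up to two, a narrow diphoton line before cuts requires both photons to come from the same vertex.
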